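\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Con}{C_0^\infty}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\begin{document}

\title[Many-particle Hardy inequalities]{Many-particle Hardy inequalities and conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal constant $\beta_N$ in the many-particle Hardy inequality
\[
\sum_{j=1}^N(-\Delta_j)^s\ \ge\ \beta_N\sum_{i<j}|x_i-x_j|^{-2s},
\qquad x_j\in\R^d,
\]
is studied for bosons, or distinguishable particles, when $0<s\le1$ and
$2s<d$. It is proved that $1/\beta_N-(N-1)\Gamma/2$ lies between two
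positive constants for all $N\ge2$, where $\Gamma$ is the optimal constant
in the one-particle Hartree inequality. This gives the limit of $N\beta_N$
and the exact order of the remainder. No uniqueness or non-degeneracy of
the Hartree optimizer is needed. As applications, the critical particle
number and the ground state energy of a boson star, known to leading order
from the work of Lieb and Yau, are determined up to bounded errors.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the many-particle Hardy inequality
\begin{equation}\label{MP}
\sum_{j=1}^N\int_{\R^{dN}}|(-\Delta_j)^{s/2}\psi|^2dx\ \ge\
\beta_N\sum_{1\le i<j\le N}\int_{\R^{dN}}\frac{|\psi|^2}{|x_i-x_j|^{2s}}\,dx,
\end{equation}
for $\psi\in H^s(\R^{dN})$. Here $x=(x_1,\dots,x_N)$, $x_j\in\R^d$,
$N\ge2$, and it is assumed throughout that
\[
0<s\le1,\qquad 2s<d.
\]
We write $\beta_N=\beta_N(d,s)$ for the optimal constant. No symmetry is
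imposed on $\psi$, and the constant is unchanged if $\psi$ is required to
be symmetric. The problem is to find how $\beta_N$ behaves for large $N$.

For $s=1$ the inequality was studied by M.~and T.~Hoffmann-Ostenhof, Laptev
and Tidblom in \cite{HHLT}. They proved that
\begin{equation}\label{HHLT}
\beta_N(d,1)\ge\frac{(d-2)^2}{N},
\end{equation}
with an improvement for large $N$ when $d\le6$, and that the order $1/N$ is
correct. The asymptotically sharp constant was left open. Geometric
extensions are given in \cite{Lu}. For antisymmetric $\psi$, the leading
term was found by Frank, T.~Hoffmann-Ostenhof, Laptev and Solovej in
\cite{FHLS}, and the borderline case $d=2$, $s=1$ is treated in \cite{Sc}.

Mean-field theory predicts the answer for (\ref{MP}). Let
\[
t[u]:=\int_{\R^d}|(-\Delta)^{s/2}u|^2dx,\qquad
D(\rho):=\iint\frac{\rho(x)\rho(y)}{|x-y|^{2s}}\,dx\,dy,
\]
and define the \textit{Hartree constant}
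\begin{equation}\label{Gamma}
\Gamma=\Gamma(d,s):=\sup\left\{\frac{D(|u|^2)}{t[u]}:\
u\in H^s(\R^d),\ \|u\|_2=1\right\}.
\end{equation}
The choice $\psi=u(x_1)\cdots u(x_N)$ shows that
$1/\beta_N\ge(N-1)\Gamma/2$, and one expects this to be sharp to leading
order. When $d=3$ and $s=1/2$, the inequality (\ref{MP}) governs the
collapse of a boson star. In that case the order of magnitude was found by
Lieb and Thirring \cite{LT}, and the prediction was confirmed by Lieb and
Yau \cite{LY}, with an error in $1/\beta_N$ which grows with $N$. Other
derivations of Hartree theory to leading order are in \cite{BL}, \cite{K}
and \cite{LNR}. Errors of relative order $1/N$ are known for many
mean-field systems through Bogoliubov theory; see \cite{Se}, \cite{LNSS}
and, for translation invariant systems, \cite{BS}. Those results concern
repulsive interactions of positive type, or assume that the Hartree
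minimizer is unique and non-degenerate up to symmetries. In (\ref{MP}) the
interaction is attractive and exactly as singular as the kinetic energy
allows, and the problem is invariant under both translations and dilations.

We prove in Theorem~\ref{Main} that
\begin{equation}\label{Result}
\frac{\Gamma}{2}(N-1)+c\ \le\ \frac1{\beta_N}\ \le\ \frac{\Gamma}{2}(N-1)+C
\qquad\text{for all }N\ge2,
\end{equation}
where $c$ and $C$ are positive and depend only on $d$ and $s$. In
particular $N\beta_N\to2/\Gamma$. For instance, if $s=1$ and $d\ge3$,
\begin{equation}\label{Sample}
\sum_{i<j}\int_{\R^{dN}}\frac{|\psi|^2}{|x_i-x_j|^2}\,dx\le
\left\{\frac{\Gamma}{2}(N-1)+C\right\}\int_{\R^{dN}}|\nabla\psi|^2dx,
\end{equation}
and here $\Gamma$ cannot be lowered, nor can $C$ be replaced by a quantity
which tends to zero. Whether $1/\beta_N-(N-1)\Gamma/2$ converges is not
decided in this paper.

The method is to reveal the positions of the particles one at a time and to
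follow the conditional density of the next particle. That conditioning
removes correlations is a known principle, called pinning or correlation
rounding; see \cite{Mo}, \cite{BRS} and, for quantum systems, \cite{BH}.
The behaviour of the kinetic energy on passing to marginals goes back to
\cite{HH} and \cite{C}, and was used for Hartree limits in \cite{K}. The
new ingredient is the two-particle inequality of Lemma~\ref{Key}. It bounds
the correlation energy of a pair by the increments, under conditioning, of
the two energies which appear in (\ref{Gamma}), and of nothing else. It is
this feature which gives the optimal remainder.

The two-particle inequality is proved in Section 2. In Section 3 we deduce
a general inequality for $N$ particles, and then (\ref{Result}). Section 4
is concerned with boson stars, for which Hartree theory is shown to give
the critical number to within a bounded number of particles, and the ground
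state energy to within a bounded error.

\section{Conditional densities and the pair interaction}

The letter $C$ will denote positive constants which depend only on $d$ and
$s$, and $B_r$ is the ball of radius $r$ about the origin of $\R^d$. We
need the one-particle Hardy inequality
\begin{equation}\label{Hardy}
\int_{\R^d}\frac{|u(x)|^2}{|x-y|^{2s}}\,dx\le C\,t[u],\qquad
u\in H^s(\R^d),\ y\in\R^d;
\end{equation}
see \cite{H}. It shows that $\Gamma$ is finite. For $s<1$ there is a
constant $a=a(d,s)>0$ such that
\[
t[u]=a\iint\frac{|u(x+h)-u(x)|^2}{|h|^{d+2s}}\,dx\,dh .
\]

With Section 4 in mind, we allow a slightly more general kinetic energy. By
a \textit{kinetic form of range} $L\in(0,\infty]$ we mean either $K=t$,
with $L=\infty$, or, if $s<1$, a form
\[
K[u]=\iint\kappa(h)\,|u(x+h)-u(x)|^2dx\,dh
\]
in which $\kappa$ is even and
\begin{equation}\label{kappa}
\tfrac12\,a\,|h|^{-d-2s}\,1_{\{|h|<L\}}\le\kappa(h)\le a\,|h|^{-d-2s}.
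\end{equation}
Only $K=t$ is needed for (\ref{Result}); in that case $L^{-2s}$ is to be
read as $0$.

For a symmetric probability density $P$ on $\R^{dN}$, put
\begin{align*}
\sK(P)&:=\int K\big[\sqrt{P(\cdot,x_2,\dots,x_N)}\big]\,dx_2\cdots dx_N,\\
\sU(P)&:=\int\frac{P(x)}{|x_1-x_2|^{2s}}\,dx,
\end{align*}
and let $\sT(P)$ be $\sK(P)$ for the form $K=t$. Thus $\sK\le\sT$, and
$\sU\le C\sT$ by (\ref{Hardy}). We call a probability density
\textit{admissible} if it is symmetric, smooth, strictly positive, and
equal to a multiple of $e^{-|x|^2}$ outside a compact set. Its square root
is then a Schwartz function, and its marginals and conditional densities
are again admissible.

\begin{Remark}\label{Red}
In proving lower bounds for
\[
\sum_jK_j[\psi]-G\sum_{i<j}\int|\psi|^2|x_i-x_j|^{-2s}dx,\qquad\|\psi\|_2=1,
\]
where $K_j$ acts in the variable $x_j$, it is enough to take $\psi=\sqrt P$
with $P$ admissible. The expression then equals
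$N\sK(P)-\frac12GN(N-1)\sU(P)$. Indeed, by density and (\ref{Hardy}) we may
suppose that $\psi\in\Con(\R^{dN})$. Let $P_0$ be the average of $|\psi|^2$
over all permutations of the particles, and let
$P=(1-\eta)P_0+\eta\pi^{-dN/2}e^{-|x|^2}$, $0<\eta<1$. The interaction is
linear in the density. For the kinetic energy we have
$K[(\sum_i|f_i|^2)^{1/2}]\le\sum_iK[f_i]$, by the triangle inequality in
$\ell^2$. The claim follows as $\eta\to0$.
\end{Remark}

Our first lemma is a form of Calder\'on's reproducing formula. It is a
variant of the decomposition of Fefferman and de la Llave \cite{FL} in
which the building blocks are second differences. Set
\[
\chi(x):=\frac1{|B_1|}\int_{B_1}\big\{2\cdot1_{B_1}(x)-1_{B_1}(x+h)
-1_{B_1}(x-h)\big\}\,dh
\]
and $\chi_{z,r}(x):=\chi((x-z)/r)$. The function $\chi$ is radial and not
identically zero, $|\chi|\le2$, and $\chi=0$ outside $B_2$. For locally
integrable $F$,
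\begin{equation}\label{Diff}
\int\chi_{z,r}F\,dx=\frac1{|B_r|}\int_{|x-z|<r}\int_{B_r}
\big\{2F(x)-F(x+h)-F(x-h)\big\}\,dh\,dx .
\end{equation}

\begin{Lemma}\label{Cal}
There is a constant $c_0>0$ such that, with
$d\omega:=c_0\,r^{-d-2s-1}dz\,dr$ on $\R^d\times(0,\infty)$,
\begin{equation}\label{Dec}
|x-y|^{-2s}=\int\chi_{z,r}(x)\chi_{z,r}(y)\,d\omega,\qquad x\ne y.
\end{equation}
Moreover $\int|\chi_{z,r}(x)\chi_{z,r}(y)|\,d\omega\le C|x-y|^{-2s}$, and
\begin{equation}\label{Pos}
D(f)=\int\Big(\int\chi_{z,r}f\,dx\Big)^2d\omega
\end{equation}
for real $f$ with $D(|f|)<\infty$.
\end{Lemma}

\begin{proof}
Take $c_0=1$ for the moment. The product $\chi_{z,r}(x)\chi_{z,r}(y)$
vanishes unless $r>|x-y|/4$ and $|z-x|<2r$, which gives the bound on the
absolute integral. The right-hand side of (\ref{Dec}) is a radial function
of $x-y$ which is homogeneous of degree $-2s$. Hence it equals
$c_1|x-y|^{-2s}$ for some real $c_1$. By Fubini's theorem, the right-hand
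side of (\ref{Pos}) equals $c_1D(f)$. When $f$ is a Gaussian it is strictly
positive, because $\hat f$ has no zeros. Therefore $c_1>0$, and we take
$c_0=1/c_1$.
\end{proof}

The next lemma is needed only when $s=1$. For a positive function $u$ on
$\R^d$, let $M(x,h)$ be the maximum and $O(x,h)$ the oscillation of $u$ on
the segment $[x-h,x+h]$, and put
\begin{equation}\label{A}
A(x,h):=|u(x+h)+u(x-h)-2u(x)|+\frac{O(x,h)^2}{M(x,h)}.
\end{equation}
The proof uses Maz'ya's method of dyadic truncation \cite{Ma}.

\begin{Lemma}\label{Osc}
If $u$ is a positive Schwartz function, then
\begin{equation}\label{OscEq}
\iint\frac{A(x,h)^2}{|h|^{d+2}}\,dx\,dh\le C\int|\nabla u|^2dx .
\end{equation}
\end{Lemma}

\begin{proof}
On using polar co-ordinates for $h$, and restricting $u$ to the lines
parallel to $h$, we may suppose that $d=1$ and $h>0$. The second difference
in (\ref{A}) is dealt with by Plancherel's theorem, since
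$\int_0^\infty(2-2\cos h\xi)^2h^{-3}dh$ is a finite multiple of $\xi^2$.

For $j\in\mathbb Z$, let $u_j:=\min\{\max\{u,2^{j-1}\},2^{j+1}\}$, and let
$O_j(x,h)$ be its oscillation on $[x-h,x+h]$. If $2^j<M\le2^{j+1}$, then
$O_j=\min\{O,M-2^{j-1}\}\ge O/2$, because $O\le M$. Hence, for all $x$ and
$h$,
\[
\frac{O^4}{M^2}\le16\sum_j4^{-j}O_j^4 .
\]
Also $O_j\le\min\{2^{j+1},2h\,v_j(x)\}$, where $v_j$ is the
Hardy--Littlewood maximal function of $|u_j'|$. Now
\[
\int_0^\infty\min\{b,2hv\}^4\,\frac{dh}{h^3}=4b^2v^2,\qquad b,v\ge0.
\]
It follows from the maximal theorem that
\[
\iint\frac{O^4}{M^2}\,\frac{dh}{h^3}\,dx\le256\sum_j\int v_j^2\,dx
\le C\sum_j\int|u_j'|^2dx\le2C\int|u'|^2dx .\qedhere
\]
\end{proof}

Let $p(x,y)$ be an admissible density of two particles. Denote its marginal
and its conditional densities by
\[
\rho(x)=u(x)^2:=\int p(x,y)\,dy,\qquad q_x(y):=\frac{p(x,y)}{\rho(x)},
\]
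where $u>0$. We measure the effect of conditioning by the increments
\begin{align*}
\delta_K(p)&:=\int\rho(x)K[\sqrt{q_x}\,]\,dx-K[u],\\
\delta_D(p)&:=\int\rho(x)D(q_x)\,dx-D(\rho).
\end{align*}
Since $\int\rho(x)q_x\,dx=\rho$, we see from (\ref{Pos}) that
\begin{equation}\label{dD}
\delta_D=\iint\rho(x)g_{z,r}(x)^2dx\,d\omega,\qquad
g_{z,r}(x):=\int\chi_{z,r}\,(q_x-\rho)\,dy .
\end{equation}
By the symmetry of $p$, we have $\delta_K=\sK(p)-K[u]$. On writing
$\sqrt p=u(x)\sqrt{q_x(y)}$ and using $\int q_x\,dy=1$, we obtain
\begin{align}
\delta_K&=\iint\rho(x)\,\big|\nabla_x\sqrt{q_x(y)}\big|^2dx\,dy
&&(s=1),\label{dK1}\\
\delta_K&=\iint\kappa(h)\,u(x)u(x+h)\,
\big\|\sqrt{q_{x+h}}-\sqrt{q_x}\,\big\|_2^2\,dx\,dh&&(s<1).\label{dK2}
\end{align}
In particular both increments are non-negative, and $K[u]\le\sT(p)$.

\begin{Lemma}\label{Key}
There is a constant $C_0=C_0(d,s)$ such that, for every kinetic form of
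range $L$ and every admissible two-particle density $p$,
\begin{equation}\label{KeyEq}
|\sU(p)-D(\rho)|^2\le
C_0\,\big\{\sT(p)+L^{-2s}\big\}\big\{\delta_K(p)+\delta_D(p)\big\}.
\end{equation}
\end{Lemma}

\begin{proof}
We write $g$ for $g_{z,r}$ and put $F:=\rho g$. By Lemma~\ref{Cal},
\begin{equation}\label{Start}
\sU(p)-D(\rho)=\int\Big(\int\chi_{z,r}F\,dx\Big)d\omega .
\end{equation}
By the Cauchy--Schwarz inequality and (\ref{dD}), the part of (\ref{Start})
with $r\ge L$ has modulus at most
\[
\Big(\int_{r\ge L}\int\chi_{z,r}^2\,\rho\,dx\,d\omega\Big)^{1/2}\delta_D^{1/2}
\le CL^{-s}\delta_D^{1/2}.
\]
By (\ref{Diff}), the remaining part has modulus at most
\[
I:=\int|F(x+h)+F(x-h)-2F(x)|\,d\nu,
\]
where $d\nu:=|B_r|^{-1}dx\,dh\,d\omega$ on the set where $|x-z|<r$, $|h|<r$
and $r<L$. Since $\sU\le C\sT$ and $K[u]\le\sT$, it suffices to prove that
\begin{equation}\label{Goal}
I\le C\big(\sU(p)\,\delta_K\big)^{1/2}+C\big(K[u]\,\delta_D\big)^{1/2}.
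\end{equation}

We shall use three properties of $\nu$. For $|\tau|\le1$ and non-negative
$\Phi$ and $\Psi$,
\begin{align}
\int\Phi(x,h)\,d\nu&\le C\iint_{|h|<L}\frac{\Phi(x,h)}{|h|^{d+2s}}\,dx\,dh,
\label{nu1}\\
\int\Psi(x+\tau h,r)\,d\nu&\le C\int_0^\infty\!\!\int\Psi(x,r)\,dx\,
\frac{dr}{r^{2s+1}},\label{nu2}\\
\int(\rho g^2)(x+\tau h)\,d\nu&\le\delta_D.\label{nu3}
\end{align}
The first two follow on integrating first in $z$. For the third, drop the
restriction $|x-z|<r$, integrate first in $x$, and use (\ref{dD}).

\textit{The case} $s<1$. Since $\nu$ is invariant under $h\mapsto-h$, we
have $I\le2\int|F'-F|\,d\nu$, where a prime indicates evaluation at
$x'=x+h$ in place of $x$. If $u\le u'$, then
$F'-F=u^2(g'-g)+(u'^2-u^2)g'$. This and the corresponding identity for
$u\ge u'$ give
\begin{equation}\label{Split}
|F'-F|\le\min\{u,u'\}^2|g'-g|+2|u'-u|\,\big(u|g|+u'|g'|\big).
\end{equation}
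By (\ref{nu1}) and (\ref{kappa}), $\int|u'-u|^2d\nu\le CK[u]$. Hence, by
(\ref{nu3}), the last term in (\ref{Split}) contributes at most
$C(K[u]\delta_D)^{1/2}$ to $I$.

For the first term, let
\[
Q(x,r):=\int_{|y-x|<4r}q_x(y)\,dy,\qquad
\ell(x,h):=\big\|\sqrt{q_{x'}}-\sqrt{q_x}\,\big\|_2 .
\]
Every point at which $\chi_{z,r}\ne0$ is within $4r$ of both $x$ and $x'$.
Therefore
\[
|g'-g|\le2\int_{|y-z|<2r}|q_{x'}-q_x|\,dy
\le2\ell\,\big(\sqrt Q+\sqrt{Q'}\,\big),
\]
and so
\[
\min\{u,u'\}^2|g'-g|\le2\sqrt{uu'}\,\ell\,
\big(\sqrt{\rho Q}+\sqrt{\rho'Q'}\,\big).
\]
Now $\int uu'\ell^2d\nu\le C\delta_K$, by (\ref{nu1}), (\ref{kappa}) and
(\ref{dK2}). By (\ref{nu2}), the integrals of $\rho Q$ and $\rho'Q'$ with
respect to $\nu$ are at most
\[
C\iint p(x,y)\int_{|x-y|/4}^\infty\frac{dr}{r^{2s+1}}\,dx\,dy\le C\,\sU(p).
\]
The Cauchy--Schwarz inequality now yields (\ref{Goal}).

\textit{The case} $s=1$. Let the subscripts $+$, $-$ and $0$ indicate
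evaluation at $x+h$, $x-h$ and $x$. We claim that, with $A$ as in
(\ref{A}),
\begin{equation}\label{Claim}
\begin{split}
|F_++F_--2F_0|\le{}&4r\int_{-1}^1(\rho|\nabla g|)(x+\tau h)\,d\tau\\
&+8A\,\big(u_+|g_+|+u_-|g_-|+u_0|g_0|\big).
\end{split}
\end{equation}
If $O>M/2$, then $u_+,u_-,u_0\le M\le4O^2/M\le4A$, and the last term alone
suffices. If $O\le M/2$, then $u\ge M/2$ on the whole segment. We write
\[
F_++F_--2F_0=u_+^2(g_+-g_0)+u_-^2(g_--g_0)+(u_+^2+u_-^2-2u_0^2)g_0 .
\]
The first two terms together are bounded by the integral term in
(\ref{Claim}), because $u_\pm^2\le M^2\le4\rho$ on the segment and $|h|<r$.
In the third,
\[
u_+^2+u_-^2-2u_0^2=2u_0(u_++u_--2u_0)+(u_+-u_0)^2+(u_--u_0)^2,
\]
which has modulus at most $4Au_0$, since $2O^2\le4u_0O^2/M$. This proves
(\ref{Claim}).

By (\ref{nu1}), Lemma~\ref{Osc} and (\ref{nu3}), the last term in
(\ref{Claim}) contributes at most $C(t[u]\delta_D)^{1/2}$ to $I$. A point
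$\xi$ of the segment satisfies $|\xi-z|<2r$, and hence
\[
|\nabla g(\xi)|\le2\int_{|y-\xi|<4r}|\nabla_\xi q_\xi(y)|\,dy .
\]
By (\ref{nu2}), the contribution of the integral term in (\ref{Claim}) is
therefore at most
\begin{align*}
C\iint\frac{\rho(x)|\nabla_xq_x(y)|}{|x-y|}\,dx\,dy
&=2C\iint\frac{\sqrt{p(x,y)}}{|x-y|}\,u(x)\big|\nabla_x\sqrt{q_x(y)}\big|\,dx\,dy\\
&\le2C\big(\sU(p)\,\delta_K\big)^{1/2},
\end{align*}
where (\ref{dK1}) has been used. Thus (\ref{Goal}) holds in this case also.
\end{proof}

\begin{Remark}
Neither increment can be omitted from (\ref{KeyEq}). Let $K=t$. If $p$ is
an equal mixture of two product densities which are translated far apart,
then $\delta_K$ tends to zero while $\sU(p)-D(\rho)$ does not. If instead,
with a small probability $\eta$, the two particles form a pair of size
$\eta^{1/2s}$ at a random position, then $\sU(p)-D(\rho)$ and $\sT(p)$ are
of order one, while $\delta_D$ is of order $\eta$.
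\end{Remark}

\section{Inequalities for $N$ particles}

Let $P$ be an admissible density on $\R^{dN}$, and let $(X_1,\dots,X_N)$ be
distributed according to $P$. For $0\le k\le N-1$, denote by $\rho_k$ the
conditional density of $X_{k+1}$ given $X_1,\dots,X_k$. This is a random
probability density on $\R^d$. Put
\[
K_k:=\E\,K[\sqrt{\rho_k}\,],\qquad D_k:=\E\,D(\rho_k),
\]
so that $K_{N-1}=\sK(P)$. The following general inequality is the source of
all our upper bounds for the interaction.

\begin{Theorem}\label{Gen}
Let $K$ be a kinetic form of range $L$, let $N\ge2$, and let $P$ be
admissible. For every $\varepsilon>0$ there is a $k\in\{0,\dots,N-1\}$ such
that
\begin{equation}\label{GenEq}
\sU(P)\le D_k+\varepsilon\big\{\sK(P)-K_k\big\}
+C_0\Big(1+\frac1\varepsilon\Big)\frac{\sT(P)+L^{-2s}}{N-1}.
\end{equation}
\end{Theorem}

\begin{proof}
For $k\le N-2$, let $p_k$ be the conditional density of $(X_{k+1},X_{k+2})$
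given $X_1,\dots,X_k$. It is admissible, its marginal is $\rho_k$, and its
conditional density at $x=X_{k+1}$ is $\rho_{k+1}$. Hence
\[
\E\,\delta_K(p_k)=K_{k+1}-K_k,\qquad\E\,\delta_D(p_k)=D_{k+1}-D_k,
\]
and $\E\,\sU(p_k)=\sU(P)$. In particular $K_k$ is non-decreasing in $k$.
The same fact for the form $t$ shows that
$\E\,\sT(p_k)=\E\,t[\sqrt{\rho_{k+1}}\,]\le\sT(P)$. Set
\[
S:=\sT(P)+L^{-2s},\qquad e_k:=\sU(P)-D_k,\qquad a_k:=\sK(P)-K_k\ge0 .
\]
We apply Lemma~\ref{Key} to $p_k$, take square roots and then expectations,
and use the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{Step}
e_k^2\le C_0S\,\big\{(e_k+a_k)-(e_{k+1}+a_{k+1})\big\},\qquad0\le k\le N-2.
\end{equation}

Let $\theta:=\varepsilon/(1+\varepsilon)$ and $b:=C_0S/\{\theta(N-1)\}$,
which is the last term in (\ref{GenEq}). Suppose that (\ref{GenEq}) fails
for every $k$, that is, $e_k-b>\varepsilon a_k$. Then the numbers
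\[
y_k:=b+\theta\,(e_k+a_k-b)
\]
satisfy $b<y_k\le e_k$. By (\ref{Step}),
$y_k-y_{k+1}\ge\theta y_k^2/(C_0S)$, and therefore
\[
\frac1{y_{k+1}}-\frac1{y_k}\ge\frac{y_k-y_{k+1}}{y_k^2}\ge\frac{\theta}{C_0S}.
\]
Summation over $k$ gives $1/y_{N-1}>(N-1)\theta/(C_0S)=1/b$. This
contradicts $y_{N-1}>b$.
\end{proof}

\begin{Theorem}\label{Main}
Let $0<s\le1$ and $2s<d$. There is a constant $c=c(d,s)>0$ such that, for
all $N\ge2$,
\begin{equation}\label{MainEq}
c\ \le\ \frac1{\beta_N}-\frac\Gamma2(N-1)\ \le\
\frac{C_0}{2}\Big(1+\frac1\Gamma\Big).
\end{equation}
\end{Theorem}

\begin{proof}
Take $K=t$ and $\varepsilon=\Gamma$ in Theorem~\ref{Gen}. By (\ref{Gamma})
we have $D_k\le\Gamma K_k$, and so $K_k$ drops out of (\ref{GenEq}):
\[
\sU(P)\le\left\{\Gamma+\frac{C_0(1+1/\Gamma)}{N-1}\right\}\sT(P).
\]
On multiplying by $N(N-1)/2$ and using Remark~\ref{Red}, we obtain the
upper bound in (\ref{MainEq}).

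For the lower bound we add one pair excitation to a product state, as in
Bogoliubov theory. The supremum in (\ref{Gamma}) is attained, by the
following standard argument. By rearrangement and scaling, there is a
maximizing sequence of symmetric decreasing functions with
$\|u_n\|_2=t[u_n]=1$. These satisfy $u_n(x)\le C|x|^{-d/2}$. With Rellich's
theorem, this shows that a subsequence converges to some $u$ in
$L^{2d/(d-s)}(\R^d)$; note that $2<2d/(d-s)<2d/(d-2s)$. By the
Hardy--Littlewood--Sobolev inequality, $D(u^2)=\Gamma$. Since
$\|u\|_2\le1$, $t[u]\le1$ and $D(u^2)\le\Gamma\|u\|_2^2\,t[u]$, we have
$\|u\|_2=t[u]=1$.

Fix a real $f\in\Con(\R^d)$ with $\|f\|_2=1$, $\int fu\,dx=0$ and
$fu\not\equiv0$. Then $\gamma:=D(fu)>0$, because the kernel $|x|^{-2s}$ is
strictly positive definite. Define
\[
\psi_0:=\prod_lu(x_l),\qquad
\psi_2:=\binom N2^{-1/2}\sum_{i<j}f(x_i)f(x_j)\prod_{l\ne i,j}u(x_l),
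\]
and let $\mathcal Q$ be the bilinear form of the operator
\[
\Lambda\sum_j(-\Delta_j)^s-\sum_{i<j}|x_i-x_j|^{-2s},\qquad
\Lambda:=\frac\Gamma2(N-1)+c,
\]
where $0<c\le1$. Since $f$ is orthogonal to $u$,
\[
\mathcal Q(\psi_0,\psi_0)=cN,\qquad
\mathcal Q(\psi_0,\psi_2)=-\binom N2^{1/2}\gamma\le-\frac{N\gamma}2 .
\]
The kinetic energy of $\psi_2$ is $N-2+2t[f]$. The two-particle marginal of
$\psi_2^2$ is a convex combination of the squares of $u\otimes u$,
$(u\otimes f+f\otimes u)/\sqrt2$ and $f\otimes f$, in which the first has
weight $(N-2)(N-3)/\{N(N-1)\}$. Therefore
\[
\mathcal Q(\psi_2,\psi_2)\le\Lambda\big(N-2+2t[f]\big)
-\frac\Gamma2(N-2)(N-3)\le C_1N,
\]
where $C_1>0$ is independent of $N$ and $c$. For
$\psi=\psi_0+\gamma\psi_2/(2C_1)$ we obtain
\[
\mathcal Q(\psi,\psi)\le N\Big(c-\frac{\gamma^2}{4C_1}\Big).
\]
This is negative if $c<\gamma^2/(4C_1)$, and then $1/\beta_N>\Lambda$.
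\end{proof}

\begin{Corollary}\label{Lim}
We have $\lim_{N\to\infty}N\beta_N=2/\Gamma$. More precisely, for all
$N\ge2$,
\[
\frac1{CN}\le\frac2\Gamma-(N-1)\beta_N\le\frac CN .
\]
\end{Corollary}

\begin{proof}
The middle term equals
$(2\beta_N/\Gamma)\{1/\beta_N-(N-1)\Gamma/2\}$, and Theorem~\ref{Main}
applies to both factors.
\end{proof}

\begin{Example}
Let $s=1$ and $d\ge3$. If $u^2$ is the standard Gaussian density, then
$t[u]=d/4$ and $D(u^2)=1/\{2(d-2)\}$. Together with (\ref{HHLT}), this
gives
\[
(d-2)^2\le\lim_{N\to\infty}N\beta_N(d,1)=\frac2\Gamma\le d(d-2).
\]
The exact value of the limit is now a one-particle variational problem. We
do not know a closed form for it.
\end{Example}

\section{Boson stars}

In this section $d=3$, $s=1/2$ and $\Gamma=\Gamma(3,1/2)$. For $m>0$ and
$G>0$, consider the Hamiltonian
\begin{equation}\label{Star}
H_N=\sum_{j=1}^N\Big(\sqrt{-\Delta_j+m^2}-m\Big)-G\sum_{i<j}\frac1{|x_i-x_j|}.
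\end{equation}
Let $E_N$ be the infimum of its quadratic form over normalized symmetric
functions in $H^{1/2}(\R^{3N})$.

\subsection{The critical particle number}

The star collapses when $E_N=-\infty$. Lieb and Yau \cite{LY} proved that
the particle number at which this happens is asymptotic to $2/(\Gamma G)$
as $G\to0$.

\begin{Corollary}\label{Crit}
There is an absolute constant $C$ such that, for all $G>0$ and $N\ge2$,
\[
E_N\ge-Nm\ \text{ if }\ N\le\frac2{\Gamma G}-C,\qquad
E_N=-\infty\ \text{ if }\ N\ge\frac2{\Gamma G}+1 .
\]
\end{Corollary}

\begin{proof}
We have $|\xi|-m\le\sqrt{|\xi|^2+m^2}-m\le|\xi|$. Hence $E_N\ge-Nm$ if
$G\le\beta_N$, and scaling shows that $E_N=-\infty$ if $G>\beta_N$. Now
apply Theorem~\ref{Main}.
\end{proof}

\subsection{The ground state energy}

Let $K$ be the quadratic form of $\sqrt{-\Delta+m^2}-m$. By \cite{LL},
Theorem 7.12, its kernel is
\[
\kappa(h)=\frac{m^2}{4\pi^2}\,\frac{\mathcal K_2(m|h|)}{|h|^2},
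\]
where $\mathcal K_2$ is the modified Bessel function, while
$a(3,1/2)=1/(2\pi^2)$. The function $\tau^2\mathcal K_2(\tau)$ decreases
from the value $2$ at $\tau=0$, and it exceeds $1$ at $\tau=1$. Thus
(\ref{kappa}) holds with $L=1/m$. The Hartree energy per particle is
\[
e(\lambda):=\inf\Big\{K[u]-\frac\lambda2D(|u|^2):\
u\in H^{1/2}(\R^3),\ \|u\|_2=1\Big\}.
\]
It is concave and non-positive. It is finite for $0\le\lambda\le2/\Gamma$
and equals $-\infty$ for $\lambda>2/\Gamma$. In \cite{LY} it is proved that
$E_N/N\to e(\lambda)$ when $GN\to\lambda<2/\Gamma$.

\begin{Theorem}\label{Energy}
There is an absolute constant $C$ such that, for all $N\ge2$, $m>0$ and
$G>0$, and with $\lambda:=G(N-1)$,
\begin{equation}\label{EnEq}
N\,e\Big(\Big(1+\frac CN\Big)\lambda\Big)-Cm\ \le\ E_N\ \le\ N\,e(\lambda).
\end{equation}
In particular $E_N=Ne(\lambda)+O(1)$ as $N\to\infty$, for fixed $m$ and
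fixed $\lambda<2/\Gamma$.
\end{Theorem}

\begin{proof}
The upper bound comes from product states. For the lower bound, put
\[
\eta:=\frac{C_0(1+1/\Gamma)}{\Gamma(N-1)},\qquad\lambda':=(1+\eta)\lambda .
\]
Since $e$ is non-increasing, it suffices to prove that
$E_N\ge Ne(\lambda')-2N\eta m$. We may suppose that $\lambda'\le2/\Gamma$,
as otherwise $e(\lambda')=-\infty$. Let $P$ be admissible. We apply
Theorem~\ref{Gen} with $\varepsilon=2/\lambda'$, and note that
$\sT+L^{-1}\le\sK+2m$. For some $k$, this gives
\[
\sK-\frac{\lambda'}2\sU\ \ge\ K_k-\frac{\lambda'}2D_k-\eta\,(\sK+2m)
\ \ge\ e(\lambda')-\eta\,(\sK+2m).
\]
Consequently
\[
(1+\eta)\Big(\sK-\frac\lambda2\sU\Big)\ge e(\lambda')-2\eta m .
\]
The right-hand side is negative, and so the factor $1+\eta$ may be dropped.
In view of Remark~\ref{Red}, this proves (\ref{EnEq}). The last assertion
follows because a finite concave function on $(0,2/\Gamma)$ is locally
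Lipschitz.
\end{proof}

\end{document}
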